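\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cnstr}{Construction}
\newtheorem{xmpl}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{A Short Proof for Long MDS Codes\\ with Optimal Repair Bandwidth}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An MDS array code with $r$ parity nodes survives the loss of any $r$ nodes. It has optimal repair bandwidth if a single lost systematic node can be rebuilt from a fraction $1/r$ of every other node. Wang, Tamo and Bruck proved that such codes exist with column length $l=r^m$ and $(r+1)m$ systematic nodes, and that a field of size $2m+1$ suffices when $r=2$. In this paper we give a short proof of both statements. Each node is viewed as an $m$-dimensional array whose lines sum to zero. Repair is then done by substitution, and the MDS property follows by choosing scalars one at a time. As a separate application, we give codes with closed-form coefficients for every $r$, over a field of size at most $16r^4m$.
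\end{abstract}

\section{Introduction}

An $(n,k,l)$ MDS (maximum distance separable) array code consists of $k$ systematic nodes and $r=n-k$ parity nodes, each a column of $l$ field symbols, such that any $r$ erased nodes can be recovered. In a storage system the usual event is the loss of one node, and its cost is the amount of data sent to rebuild that node. At least a fraction $1/r$ of the surviving data must be sent \cite{Dimakis}. We say that a code has \emph{optimal repair} if every systematic node can be rebuilt from $l/r$ symbols sent by each of the other nodes.

Figure \ref{fig1} shows an example with $k=3$ and $r=l=2$. It is drawn with three rows instead of two, the extra row making each column sum to zero. In this form all three systematic nodes are repaired in the same way, by sending one row. Our proof is built on this extra row.

\begin{figure}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
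\hline
row & N1 & N2 & N3 & N4 & N5\\ \hline
0 & $a_0$ & $b_0$ & $c_0$ & $a_0+b_0+c_0$ & $(a_0+b_0+c_0)+c_0-a_1$\\ \hline
1 & $a_1$ & $b_1$ & $c_1$ & $a_1+b_1+c_1$ & $(a_1+b_1+c_1)+a_1-b_2$\\ \hline
2 & $a_2$ & $b_2$ & $c_2$ & $a_2+b_2+c_2$ & $(a_2+b_2+c_2)+b_2-c_0$\\ \hline
\end{tabular}
\caption{A $(5,3,2)$ MDS code over $\F_3$. Every column sums to zero, so only two rows are stored. If N1 is lost, row $0$ of the other nodes gives $a_0$ and then $a_1$, and $a_2=-a_0-a_1$. Row $1$ repairs N2, and row $2$ repairs N3.}
\label{fig1}
\end{figure}

Codes with optimal repair, $l=r^m$ and $k=rm$ were given in \cite{Cadambe}. Wang, Tamo and Bruck \cite{WTB} increased the length to $k=(r+1)m$. Their theorem, which we reprove, is the following.
\begin{quote}
\emph{For all positive integers $r,m$, there is an $((r+1)m+r,\,(r+1)m,\,r^m)$ MDS array code with optimal repair over every sufficiently large finite field. For $r=2$ there is an explicit such code over every finite field with at least $2m+1$ elements.}
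\end{quote}
They reduce repair to a subspace property, and verify it by intersecting eigenspaces and reducing a matrix to Vandermonde form. The MDS property comes from the Combinatorial Nullstellensatz, and for $r=2$ from a further eigenspace argument.

Alrabiah and Guruswami \cite{AG} later described the same subspaces by tensor products, using maps with only two eigenvalues (see also \cite{Ihringer} for $r=2$). They treat the subspace property and leave the MDS property aside. A field of size linear in $m$ was obtained for $r=3$ in \cite{RSE}. Li, Wang, Hu and Ye \cite{LWHY} obtained it for every fixed $r$, with repair of all nodes, through a longer block-matrix analysis. For $n=(r+1)m$ and $n-1$ helper nodes, their coefficients are found by a search in a field of size at least $nr+r2^{r-1}$.

This paper makes the following contributions.
\begin{enumerate}
\item We prove the theorem above in full (Theorems \ref{thm:repair}--\ref{thm:two}). Each encoding map is a scalar plus a fixed correction. Repair is by substitution and works for all scalars, provided that those of the first parity are nonzero. The scalars can therefore be chosen greedily to make the code MDS. The proof needs no subspace property, eigenspace decomposition, Vandermonde matrix or Nullstellensatz.
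\item Using the same arrays, we give closed-form coefficients for every $r$, over a field whose size is polynomial in both $r$ and $m$ (Theorem \ref{thm:small}). We know of no earlier construction of this length with such a field size. This part is not needed for the first.
\end{enumerate}

Several ingredients come from earlier work. In ordinary coordinates, the data sent during repair is given by the repairing subspaces of \cite{WTB}, and our encoding maps are two-eigenvalue maps of the kind used in \cite{AG}. Adding corrections to the parities of a scalar code is the piggybacking idea of \cite{RSR}. Recovering one part of a node from a plain parity, and one more part from each other parity, is the repair pattern of \cite{Cadambe,SAK}. Greedy choice of coefficients is standard. What we add is the zero-sum description, which lets this pattern serve $r+1$ nodes per digit instead of $r$, and the use of the free scalar term to obtain both MDS statements.

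Section \ref{sec2} fixes the notation, and Section \ref{sec3} contains the whole proof. Section \ref{sec4} gives the closed-form code, and Section \ref{sec5} concludes.

\section{Problem Settings}\label{sec2}

Throughout, $\F$ is a finite field and $[t]=\{1,\dots,t\}$.

\subsection{Encoding}
Every node holds an element of an $l$-dimensional vector space $W$ over $\F$. The $k$ systematic nodes hold arbitrary elements $C_j$, and the parity nodes hold
$$P_s=\sum_j A_{s,j}C_j,\qquad s=0,\dots,r-1,$$
where the \emph{encoding maps} $A_{s,j}:W\to W$ are linear.

\subsection{Repair}
To repair a systematic node, every other node sends the image of its content under a linear map of rank $l/r$. The code has optimal repair if, for each systematic node, these maps can be chosen so that the images determine the lost content.

\subsection{Reconstruction}
Suppose that at most $r$ nodes are erased, $t$ of them systematic. Then at least $t$ parities survive. After the known terms are subtracted, they give a system whose matrix is a $t\times t$ block submatrix of $(A_{s,j})$. Hence the code is MDS if every square block submatrix of $(A_{s,j})$ is invertible.

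\section{Optimal-Bandwidth Codes from Zero-Sum Arrays}\label{sec3}

We first define the code and prove optimal repair. We then note its update and access properties, and finally choose the scalars.

\subsection{Construction}
An \emph{array} is a function $C:\Z_{r+1}^m\to\F$. A \emph{line in direction $i$} is a set of $r+1$ points that differ only in their $i$-th digit. Let $W_m$ be the space of arrays that sum to zero on every line, with $W_0=\F$. The \emph{slice} $C[i,u]$ is the $(m-1)$-dimensional array obtained by fixing the $i$-th digit to be $u$. For any direction $i$,
\begin{equation}\label{eq:slices}
C\in W_m\iff C[i,0],\dots,C[i,r]\text{ lie in }W_{m-1}\text{ and sum to zero.}
\end{equation}
So any $r$ of these slices can be chosen freely in $W_{m-1}$, and they determine the last one. In particular $\dim W_m=r^m$. We take $W=W_m$. A node then holds $l=r^m$ symbols, and a slice can be sent with $l/r$ symbols.

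\begin{cnstr}\label{cn1}
Index the $k=(r+1)m$ systematic nodes by the pairs $j=(i,u)\in[m]\times\Z_{r+1}$. For $s\in[r]$, let $T_{s,j}$ keep slice $u+s$ in direction $i$ and balance it in slice $u$:
$$
(T_{s,j}C)[i,v]=\begin{cases}
\phantom{-}C[i,u+s], & v=u+s,\\
-C[i,u+s], & v=u,\\
\phantom{-}0, & \text{otherwise.}
\end{cases}
$$
By \eqref{eq:slices}, it maps $W$ to $W$. Put $T_{0,j}=0$. Given scalars $g_{s,j}\in\F$ with $g_{0,j}\neq0$, define
$$A_{s,j}=g_{s,j}I+T_{s,j},\qquad s=0,\dots,r-1.$$
\end{cnstr}

\begin{xmpl}
Figure \ref{fig1} is the case $r=2$, $m=1$, with all $g_{s,j}=1$. The three corrections added to the last node are $(-a_1,a_1,0)$, $(0,-b_2,b_2)$ and $(c_0,0,-c_0)$.
\end{xmpl}

\begin{thm}\label{thm:repair}
Every code given by Construction \ref{cn1} has optimal repair.
\end{thm}
\begin{IEEEproof}
To repair node $j=(i,u)$, every other node sends its slice $[i,u]$.

For any other systematic node $j'=(i',u')$, the slice $(T_{s,j'}C)[i,u]$ is determined by $C[i,u]$. Indeed, if $i'=i$, it is $C[i,u]$ or $0$. If $i'\ne i$, then $T_{s,j'}$ acts separately on each line in direction $i'$, and the slice is a union of such lines.

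We can therefore subtract the contributions of all nodes $j'\neq j$ from the parity slices. What remains is
$$g_{0,j}C_j[i,u]\qquad\text{and}\qquad g_{s,j}C_j[i,u]-C_j[i,u+s],\quad s=1,\dots,r-1.$$
The first expression gives $C_j[i,u]$, and each of the others gives one more slice. These $r$ slices determine $C_j$.
\end{IEEEproof}

\subsection{Update and access}
By \eqref{eq:slices} and induction, the entries at the $r^m$ points with no zero digit are coordinates on $W$. Let these be the stored symbols. If $u\neq0$, the slice $[i,u]$ is sent by copying $l/r$ stored symbols, so $rm$ of the nodes are repaired with optimal access. For the other $m$ nodes, those with $u=0$, the encoding maps are diagonal, so changing one of their symbols changes at most one symbol in each parity. The code of \cite{WTB} has the same two properties.

\subsection{Reconstruction and field size}

\begin{thm}\label{thm:mds}
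If $|\F|>l\binom{n-2}{r-1}$, the scalars in Construction \ref{cn1} can be chosen so that the code is MDS.
\end{thm}
\begin{IEEEproof}
Choose the $g_{s,j}$ row by row, from left to right. At position $(s,j)$ we make invertible all square block submatrices whose lower right block is $A_{s,j}$. There are at most $\sum_t\binom{r-1}{t}\binom{k-1}{t}=\binom{n-2}{r-1}$ of them. Each has determinant
$$
\det\begin{pmatrix}X&Y\\ Z&g_{s,j}I+T_{s,j}\end{pmatrix}
=\det X\cdot\det\bigl(g_{s,j}I+T_{s,j}-ZX^{-1}Y\bigr),
$$
where $X,Y,Z$ are already fixed, and $X$ is either empty or invertible by an earlier step. The last factor is a monic polynomial of degree $l$ in $g_{s,j}$. So each submatrix excludes at most $l$ values, and some value remains. In particular $A_{0,j}$ is invertible, so $g_{0,j}\neq0$ as required.
\end{IEEEproof}

\textbf{Remark:} The factor $l$ can be replaced by $r^{\min(r,m)}$. A submatrix involves only $d\le\min(r,m)$ directions. In the stored coordinates, $T_{s,j}-ZX^{-1}Y$ is then a direct sum of copies of one $r^d\times r^d$ matrix, so at most $r^d$ values are excluded. For fixed $r$, the field size is thus polynomial in $k$.

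With two parities the scalars can be written down.

\begin{thm}\label{thm:two}
Let $r=2$ and $|\F|\ge 2m+1$, and let $\lambda_1,\mu_1,\dots,\lambda_m,\mu_m$ be distinct nonzero elements of $\F$. For $j=(i,u)$ put
$$g_{0,j}=\frac1{\mu_i-\lambda_i},\qquad g_{1,j}=\frac{\lambda_i}{\mu_i-\lambda_i}.$$
Then Construction \ref{cn1} is a $(3m+2,3m,2^m)$ MDS code.
\end{thm}
\begin{IEEEproof}
Dividing block column $j$ by $g_{0,j}$ turns its blocks into $I$ and $B_j=\lambda_iI+(\mu_i-\lambda_i)T_{1,j}$. We must show that the maps $B_j$ and their differences are invertible. Outside the slice $[i,u]$, the map $B_j$ multiplies each entry by $\lambda_i$ or $\mu_i$. Those entries determine the array, so $B_j$ is invertible. Now suppose that $B_jC=B_{j'}C$, where $j'=(i',u')\neq j$.
\begin{itemize}
\item Case $i\neq i'$: Outside the slices $[i,u]$ and $[i',u']$, the two maps multiply each entry by different scalars, so $C$ vanishes there. The zero sums in direction $i$, and then in direction $i'$, give $C=0$.
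\item Case $i=i'$: Here $T_{1,j}C=T_{1,j'}C$, and by symmetry we may take $u'=u+1$. If $X,Y,Z$ are the slices of $C$ at $u,u+1,u+2$, the equation reads $(-Y,Y,0)=(0,-Z,Z)$. Hence $Y=Z=0$, and $C=0$.
\end{itemize}
\end{IEEEproof}

This completes the proof of the theorem of Wang, Tamo and Bruck.

\section{Closed-Form Codes over Small Fields}\label{sec4}

In this section we remove the search for coefficients, for every $r$. We use parity checks of the form in \cite{LWHY}, together with the idea from that paper of checking the MDS property one direction at a time. The new step is a formula for coefficients that pass these checks.

Let $K$ be a finite field with distinct elements $\alpha_0,\dots,\alpha_r$, and let $L$ be its quadratic extension. Fix a nonzero $c\in K$, with $-c$ a nonsquare if $|K|$ is odd. For each pair of distinct $u,v\in\Z_{r+1}$, the equation
$$(z-\alpha_u)(z-\alpha_v)=c$$
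has discriminant $(\alpha_u-\alpha_v)^2+4c\neq0$. Call its two roots $\lambda_{uv},\lambda_{vu}\in L$, in either order. A root $z$ and $\alpha_u$ determine $\alpha_v=z-c/(z-\alpha_u)$. Hence, for fixed $u$, the $2r$ elements $\lambda_{uv},\lambda_{vu}$ are distinct.

\begin{cnstr}\label{cn2}
Let $\F\supseteq L$ have at least $(m+1)|L|$ elements, and take $\beta_1,\dots,\beta_m$ from distinct nonzero additive cosets of $L$. To the systematic node $j=(i,u)$ assign the map
$$B_j=\beta_iI+\sum_{s=1}^r\lambda_{u,u+s}T_{s,j},$$
which multiplies each slice $[i,v]$, $v\ne u$, by $\beta_i+\lambda_{uv}$. To the parity nodes assign $\alpha_1I,\dots,\alpha_rI$. The code consists of the tuples $(C_j)\in W^n$ that satisfy
\begin{equation}\label{eq:checks}
\sum_jB_j^sC_j=0,\qquad s=0,\dots,r-1,
\end{equation}
where $j$ now runs over all $n$ nodes.
\end{cnstr}

Call a family of $t$ linear maps $B_1,\dots,B_t$ on $W$ \emph{regular} if the equations $\sum_jB_j^sC_j=0$, $0\le s<t$, force all $C_j=0$. We need any $r$ of our maps to be regular. The first lemma extends the block Vandermonde lemmas of \cite{YB} and \cite{LTS}, which concern groups of size one and two, to larger groups with disjoint spectra. Its proof is the usual elimination for noncommutative Vandermonde matrices \cite{Lam}.

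\begin{lem}\label{lem:glue}
Let $B_1,\dots,B_t$ be divided into groups. Suppose that every subfamily of a single group is regular, and that maps from different groups commute and have coprime characteristic polynomials. Then the whole family is regular.
\end{lem}
\begin{IEEEproof}
We use induction on $t$, the case $t=1$ being trivial. For $j<t$, the map $D_j=B_j-B_t$ is invertible. Within a group, this is the regularity of a pair. Across groups, both maps preserve $\ker D_j$ and agree on it, so this kernel is zero by coprimality.

Put $B_j'=D_jB_jD_j^{-1}$. Subtracting $B_t$ times each equation from the next one gives $\sum_{j<t}(B'_j)^sD_jC_j=0$ for $0\le s<t-1$, while the first equation only determines $C_t$. The same computation shows, for every $J\subseteq[t-1]$, that $(B_j)_{j\in J\cup\{t\}}$ is regular if and only if $(B'_j)_{j\in J}$ is.

It remains to check the hypotheses for the $B'_j$. Outside the group of $B_t$ we have $B'_j=B_j$. Inside it, subfamilies are regular by the equivalence just proved, characteristic polynomials are unchanged, and $B'_j$ commutes with every map that commutes with $B_j$ and $B_t$.
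\end{IEEEproof}

\begin{lem}\label{lem:local}
For every $i\in[m]$ and $E\subseteq\Z_{r+1}$, the family $(B_{(i,u)})_{u\in E}$ is regular.
\end{lem}
\begin{IEEEproof}
Let $t=|E|$. The maps act line by line, so we may assume that $m=1$ and drop the index $i$. By the binomial theorem we may also assume that $\beta=0$. Writing $e_0,\dots,e_r$ for the unit vectors, the equations are
$$\sum_{u\in E}\sum_{v\neq u}C_u(v)\,\lambda_{uv}^s\,(e_v-e_u)=0,\qquad 0\le s<t.$$
At a position $v\notin E$ they form a Vandermonde system, so $C_u(v)=0$ for all $u\in E$. Applying the functional $e_w\mapsto\alpha_w^{h+1}$ to what remains gives
\begin{equation}\label{eq:moments}
\sum_{u,v\in E,\ u\neq v}C_u(v)\,\lambda_{uv}^s\,(\alpha_v^{h+1}-\alpha_u^{h+1})=0,\qquad 0\le s<t,\quad h\ge0.
\end{equation}
Put $p_{uv}=(\lambda_{uv},\lambda_{vu})$, and define a linear functional on $\F[x,y]$ by
$$\phi(f)=\sum_{u,v\in E,\ u\neq v}(\alpha_v-\alpha_u)\,C_u(v)\,f(p_{uv}).$$
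At $(x,y)=p_{uv}$, the polynomial $Q=(z-x)(z-y)+c$ becomes $(z-\alpha_u)(z-\alpha_v)$. Since also $\lambda_{uv}\ne\lambda_{vu}$, the points $p_{uv}$ are distinct. By interpolation, it is therefore enough to prove that $\phi=0$.

Order the monomials by total degree, and then by degree in $y$. We show that every $x^sy^h$ is the leading monomial of some element of $\ker\phi$. Induction along this order then gives $\phi=0$.
\begin{itemize}
\item Case $s<t$: Define $G_{-1}=0$, $G_0=1$ and $G_h=(x+y)G_{h-1}-(xy+c)G_{h-2}$. The leading monomial of $G_h$ is $y^h$. At $p_{uv}$ we have $x+y=\alpha_u+\alpha_v$ and $xy+c=\alpha_u\alpha_v$, so
$$G_h(p_{uv})=\frac{\alpha_v^{h+1}-\alpha_u^{h+1}}{\alpha_v-\alpha_u}.$$
By \eqref{eq:moments}, $x^sG_h\in\ker\phi$.
\item Case $s\ge t$: Divide $\Pi(z)=\prod_{w\in E}(z-\alpha_w)$ by $Q$, as polynomials in $z$. The quotient $R(x,y,z)$ has total degree at most $t-2$, and the remainder vanishes at every $p_{uv}$. Setting $z=x$ shows that $\Pi(x)-cR(x,y,x)$ vanishes at every $p_{uv}$. Its leading monomial is $x^t$, and we multiply it by $x^{s-t}y^h$.
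\end{itemize}
\end{IEEEproof}

\begin{thm}\label{thm:small}
Construction \ref{cn2} is an $((r+1)m+r,(r+1)m,r^m)$ MDS code with optimal repair. The field can be chosen with $|\F|\le16r^4m$.
\end{thm}
\begin{IEEEproof}
Group the systematic nodes by direction, and let each parity node form its own group. Maps from different groups commute, because they act on different digits or are scalars. They share no eigenvalue, because the eigenvalues in direction $i$ lie in $\beta_i+L$ and those of the parities are distinct elements of $L$. By Lemmas \ref{lem:glue} and \ref{lem:local}, any $r$ of the maps are regular. So \eqref{eq:checks} can be solved uniquely for any $r$ nodes in terms of the others, and the code is MDS.

To repair $j=(i,u)$, every other node sends its slice $[i,u]$. As in Theorem \ref{thm:repair}, for $j'\ne j$ the slice $(B_{j'}C)[i,u]$ is determined by $C[i,u]$, and the same then holds for powers of $B_{j'}$. Thus \eqref{eq:checks} gives us
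$$(B_j^sC_j)[i,u]=-\sum_{v\ne u}(\beta_i+\lambda_{uv})^s\,C_j[i,v],\qquad s=0,\dots,r-1.$$
This Vandermonde system determines $r$ slices of $C_j$, and hence $C_j$.

Finally, let $|K|$ be the least power of $2$ greater than $r$, so that $|L|\le4r^2$. The smallest admissible $\F$ has at most $m|L|^2\le 16r^4m$ elements.
\end{IEEEproof}

If the $r$ scalar nodes are omitted from \eqref{eq:checks}, the same proof gives an MDS code with $(r+1)m$ nodes in total, all of which are repaired optimally. These are the parameters of \cite{LWHY} with $n-1$ helper nodes. Our field size has no term exponential in $r$, although for small $r$ the bound of \cite{LWHY} is the smaller one.

\section{Concluding Remarks}\label{sec5}

We gave a short proof that optimal repair is possible with $(r+1)\log_r l$ systematic nodes. One redundant value for each digit turns every repairing subspace into a slice, and leaves the scalars free for the MDS property.

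Two questions remain. We do not know whether a field of size about $rm$ suffices for every $r$, as it does for $r=2$. Our argument also does not address the conjecture of \cite{AG} that the length $(r+1)\log_r l$ is optimal up to an additive constant.

\end{document}
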